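# Rigorous Bounds on Finite Temperature Off-Diagonal Order for Interacting Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth $\lambda_0\sim N^{\mathcal C_0}$ of the largest eigenvalue of the one-body density matrix separates off-diagonal long-range order, $\mathcal C_0=1$, from quasi-long-range order, $0<\mathcal C_0<1$. For the degenerate two-dimensional Bose gas, $\mathcal C_0$ has been computed from effective theories. Here we bound it starting from the continuum many-body Hamiltonian, for finite-range repulsion of any strength, at every density $n$ and every $T>0$. In $2D$ we prove that the density matrix decays at least as fast as $r^{-\eta}$ for every $\eta<1/(n\Lambda^2)$, where $\Lambda$ is the thermal wavelength. Hence $\mathcal C_0\le\max\{0,1-1/(2n\Lambda^2)\}$. At a first-order transition, $n$ is replaced by the density of the denser phase. The constant is the one predicted by superfluid hydrodynamics for $T\to0$. We also prove that in $2D$ every natural orbital of fixed index has the same exponent as the lowest one, so that a quasi-condensate is always quasi-fragmented. In $1D$ we prove exponential decay and bound the correlation length in terms of the equation of state.

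## I. Introduction

According to Penrose and Onsager [1], a Bose system is condensed, and has off-diagonal long-range order (ODLRO), when its one-body density matrix (1BDM)

$$\rho(\vec x,\vec y)=\langle\hat\Psi^\dagger(\vec x)\hat\Psi(\vec y)\rangle \tag{1}$$

has an eigenvalue proportional to the particle number $N$. The Mermin–Wagner–Hohenberg theorem [2] excludes this at $T>0$ in dimension $D\le2$. It does not say how fast the eigenvalues may grow.

In a periodic box of side $L$ the natural orbitals are plane waves, with occupations $\lambda_{\vec k}$ and $\vec k=2\pi\vec l/L$. At fixed density $n=N/L^D$ and fixed integer vector $\vec l$ we set

$$\mathcal C_{(\vec l)}=\limsup_{N\to\infty}\frac{\ln(1+\lambda_{2\pi\vec l/L})}{\ln N},\qquad \mathcal C_0=\mathcal C_{(\vec 0)}. \tag{2}$$

Colcelli, Defenu, Mussardo and Trombettoni [3] computed $\mathcal C_0$ at finite temperature, taking the large-distance form of the 1BDM as an input. For the weakly interacting $2D$ gas below the Berezinskii–Kosterlitz–Thouless (BKT) temperature, they used the hydrodynamic law $\rho\sim r^{-\eta}$ [4] and obtained

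$$\mathcal C_0=1-\frac\eta2,\qquad \eta=\frac1{n_s\Lambda^2},\qquad \Lambda^2=\frac{2\pi\hbar^2}{mk_BT}, \tag{3}$$

where $n_s$ is the superfluid density. The universal jump [5] then gives $\mathcal C_0=7/8$ at $T_{BKT}$. They also found bounded occupations at fixed $\vec k\ne0$, and concluded that there is no *quasi-fragmentation*, meaning no second eigenvalue that grows as a power of $N$.

For classical spins much of this picture is proved. Algebraic upper and lower bounds are due to McBryan and Spencer [6] and to Fröhlich and Spencer [7]. Recent preprints obtain the low-temperature asymptotics of the Villain model [8] and the critical exponent $1/4$ of the XY model [9]. Algebraic upper bounds are also known for quantum lattice models with bounded hopping terms [10].

Less is known for the continuum Bose gas. The Bogoliubov inequality gives only a logarithmic decay [11], which is compatible with $\mathcal C_0=1$. Seiringer and Ueltschi [12] proved exponential decay for the dilute gas above the expected transition temperature. To our knowledge, even $\mathcal C_0<1$ has not been proved in the superfluid regime.

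Our main result is that in $D=2$, at any $T>0$ and for any strength of the repulsion,

$$\rho(\vec r)\le \frac{C_\eta}{r^{\eta}}\quad\text{for all }\eta<\frac1{n_+\Lambda^2},\qquad \mathcal C_0\le\max\Big\{0,\,1-\frac1{2n_+\Lambda^2}\Big\}, \tag{4}$$

with $C_\eta$ independent of $L$. Here $n_+=n$ except at phase coexistence; the definition is in Eq. (7). We also show that $\mathcal C_{(\vec l)}=\mathcal C_0$ for every $\vec l$ in $2D$, and that all eigenvalues are bounded in $1D$. The bound (4) is one-sided: we do not prove that $\mathcal C_0>0$.

Section II derives the inequalities that hold in any dimension. Sections III and IV apply them to $D=3$ and $D=1$. Section V treats $D=2$ and compares the outcome with Ref. [3]. Section VI concludes.

## II. Momentum distribution of homogeneous systems

### A. The model

In the derivations we set $\hbar^2/2m=1$ and $\beta=1/k_BT$, so that $\Lambda^2=4\pi\beta$. Constants $C,c>0$ never depend on $L$ or on the distance $r$. We consider the canonical Gibbs state of $N=nL^D$ bosons on the torus, with

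$$H=-\sum_j\nabla_j^2+\sum_{i<j}v(|\vec x_i-\vec x_j|). \tag{5}$$

The potential $v\ge0$ vanishes at distances beyond $R_0$ and is bounded below by a positive constant near the origin. Hard cores are allowed, and so is the repulsive $\delta$-potential in $D=1$. The operator $H$ is defined by its quadratic form. With a hard core, wave functions are extended by zero to the forbidden configurations.

We use the standard theorem on the thermodynamic limit [13] in the following form. Let $Z_{B,k}$ be the partition function of $k$ bosons in a ball $B$ with Dirichlet walls. There are a close-packing density $n_{cp}\in(0,\infty]$ and a continuous convex function $f$ on $[0,n_{cp})$, with $f(0)=0$, such that for $|B|\to\infty$

$$
\begin{aligned}
-\frac{\ln Z_{B,k}}{\beta|B|}&\to f(\kappa)\qquad\text{if } k/|B|\to\kappa<n_{cp},\\
\frac1{\beta|B|}\ln\sum_k e^{\beta\mu k}Z_{B,k}&\to P(\mu)=\sup_{\kappa<n_{cp}}[\mu\kappa-f(\kappa)]<\infty .
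\end{aligned}\tag{6}
$$

Fix $0<n<n_{cp}$. From now on $\mu$ is the right derivative of $f$ at $n$, and

$$n_\epsilon=\frac{P(\mu+\epsilon)-P(\mu)}{\epsilon},\qquad n_+=\lim_{\epsilon\downarrow0}n_\epsilon. \tag{7}$$

Thus $n_+=n$ unless $f$ is affine on an interval to the right of $n$. That is the case of a first-order transition, and $n_+$ is then the density of the denser phase.

Let $X,Y$ denote $N$-particle configurations, and let $\Omega(X,Y)$ be the kernel of $e^{-\beta H/2}/(\mathrm{Tr}\,e^{-\beta H})^{1/2}$ on symmetric functions. It is non-negative by the Feynman–Kac formula. Its square is a probability density, whose expectation we denote by $\mathbb E$. Writing $X=(\vec x,X')$, one has

$$\rho(\vec x,\vec y)=N\int\Omega(\vec x,X',Y)\,\Omega(\vec y,X',Y)\,dX'dY. \tag{8}$$

The 1BDM depends only on $\vec r=\vec y-\vec x$. It is continuous, because its Fourier coefficients $\lambda_{\vec k}\ge0$ sum to $N$. By Eq. (8), $0\le\rho\le n$, and so $\lambda_{\vec k}\le\lambda_0=\int\rho(\vec r)\,d\vec r$.

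For a bounded real function $u$ we write $\hat u(X)=\sum_ju(\vec x_j)$ and

$$F(u)=\ln\frac{\mathrm{Tr}\,e^{-\beta(H-\hat u)}}{\mathrm{Tr}\,e^{-\beta H}}. \tag{9}$$

By the Gibbs variational principle, $F$ is increasing and convex. It is also translation invariant, and $F(0)=0$.

### B. Complex gauge transformations

We follow the complex-rotation strategy of Refs. [6,10], in the differential form due to Davies [14]. The representation (8) and a trace estimate of the type below are also used in the recent work on $3D$ condensation [15].

Let $\theta,\zeta$ be real Lipschitz functions, and let $u\ge\zeta+|\nabla(\theta+t\zeta)|^2$ almost everywhere, for all $0\le t\le\beta/2$. We claim that

$$\mathbb E\,\exp\big[2\hat\theta(X)-2\hat\theta(Y)+\beta\hat\zeta(X)\big]\le e^{F(u)}. \tag{10}$$

Put $A_t=\hat\theta+t\hat\zeta$ and $W_t=e^{A_t}e^{-tH}e^{-A_0}$. The left side of Eq. (10) equals $\|W_{\beta/2}\|_{HS}^2/\mathrm{Tr}\,e^{-\beta H}$.

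Multiplication by $e^{\pm A_t}$ preserves the form domain and commutes with the interaction. Moreover,

$$\mathrm{Re}\,\nabla(e^{A_t}\bar\psi)\cdot\nabla(e^{-A_t}\psi)=|\nabla\psi|^2-|\nabla A_t|^2|\psi|^2 .$$

Therefore $\psi_t=W_t\psi$ satisfies, for $t>0$,

$$\frac d{dt}\|\psi_t\|^2=-2\big\langle\psi_t,(H-\hat\zeta-|\nabla A_t|^2)\psi_t\big\rangle\le-2\langle\psi_t,(H-\hat u)\psi_t\rangle. \tag{11}$$

Now evolve $k$ orthonormal vectors with the injective operator $W_t$, and let $\Gamma(t)$ be their Gram matrix. The derivative of $\ln\det\Gamma$ is unchanged by a time-independent change of basis in their span. At a given $t$ we may thus take the evolved vectors orthonormal, and the derivative is then $\mathrm{Tr}\,\dot\Gamma$. By Eq. (11) and the variational principle for sums of eigenvalues,

$$\frac d{dt}\ln\det\Gamma\le-2(E_1+\dots+E_k),$$

where $E_1\le E_2\le\dots$ are the eigenvalues of $H-\hat u$.

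Take as initial vectors the first $k$ right singular vectors of $W_{\beta/2}$, with singular values $s_1\ge s_2\ge\dots$. Integration gives $\prod_{i\le k}s_i^2\le\prod_{i\le k}e^{-\beta E_i}$ for every $k$. Such inequalities for products imply the corresponding ones for sums [16]. Hence $\sum_is_i^2\le\mathrm{Tr}\,e^{-\beta(H-\hat u)}$, which is Eq. (10).

### C. Response to a local potential

In the lattice models of Ref. [10], the analogue of $F(u)$ is estimated by an operator norm. In the continuum that norm is set by the largest possible local density, which may be unbounded. We need instead an estimate by the actual density, uniform in $L$.

Let $B_s$ be a ball of radius $s$. We show that for every $\epsilon>0$ and $\nu>n_\epsilon$ there is an $R$, independent of $L$, such that

$$F(\epsilon\mathbf 1_{B_s})\le\beta\epsilon\nu|B_s|\qquad\text{for }R\le s\le L/4. \tag{12}$$

Choose $\mu'>\mu$ with $P(\mu'+\epsilon)-P(\mu')<\epsilon\nu$. Let $H_{V,k}$ be the Hamiltonian of $k$ bosons in a region $V$ with Dirichlet walls, and define

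$$z_V^k[u]=e^{\beta\mu'k}\,\mathrm{Tr}\,e^{-\beta(H_{V,k}-\hat u)},\qquad \Xi_V^K[u]=\sum_{k\le K}z_V^k[u]. \tag{13}$$

We omit $V$ when it is the whole torus. Set $G(u)=\ln(\Xi^N[u]/\Xi^N[0])$ and $p=z^N[0]/\Xi^N[0]$. Like $F$, the functional $G$ is increasing, convex, translation invariant and zero at $u=0$. Since $z^N[u]\le\Xi^N[u]$,

$$F(u)\le G(u)-\ln p. \tag{14}$$

We bound the two terms on the right separately. Both bounds rest on a pair of comparison inequalities.

*Cutting out a ball.* Let $B=B_s$, $B^+=B_{s+d}$ and $B^-=B_{s-R_0}$ be concentric, and let $O$ be the complement of the closure of $B$. The width $d$ is fixed before $s$ is taken large, and $s\le L/4$. Put $w_0=(\pi/2d)^2$ and $w=w_0\mathbf 1_{B^+\setminus B}$. For every particle number $M$,

$$z^M[u]\le\sum_{k+j=M}z^k_{B^+}[u+w]\;z_O^j[u+w], \tag{15}$$

$$z^M[w]\ge\sum_{k+j=M}z^k_{B^-}[0]\;z_O^j[w]. \tag{16}$$

Equation (16) follows by confining the particles to $B^-\cup O$, whose two parts do not interact.

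For Eq. (15) we use localization in Fock space [17]. Let $\varphi$ vanish on $B$, equal $\pi/2$ outside $B^+$, and be linear in the radius in between, so that $|\nabla\varphi|^2=w$. The map $\phi\mapsto(\phi\cos\varphi,\phi\sin\varphi)$ is an isometry into $L^2(B^+)\oplus L^2(O)$. Applied to every particle, it maps the $M$-boson space isometrically into the direct sum of the $(k,j)$ sectors. It raises the kinetic energy by exactly $\hat w$ and preserves the potential energy. Dropping the repulsion between the two components lowers the energy. The min–max principle then gives Eq. (15).

*Bound on $G$.* We claim that for every constant $h>0$,

$$G(h\mathbf 1_B)\le\beta|B|\,\big[P(\mu'+h)-P(\mu')+o(1)\big], \tag{17}$$

where $o(1)\to0$ as $s\to\infty$, uniformly in $L\ge4s$.

Take $d$ so large that $w_0\le h$, and let $u=h\mathbf 1_B$. Then $u+w\le h$ on $B^+$ and $u+w=w$ on $O$. Summing Eqs. (15) and (16) over $M\le N$ gives

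$$\Xi^N[h\mathbf 1_B]\le\sum_{j\le N}\Xi_{B^+}^{N-j}[h]\,z_O^j[w]\le Q\,\Xi^N[w],\qquad Q=\sup_K\frac{\Xi^K_{B^+}[h]}{\Xi^K_{B^-}[0]}. \tag{18}$$

For $\kappa\in[0,\infty]$, let $P_\kappa$ be the supremum in Eq. (6) restricted to densities at most $\kappa$. Take $K=\lfloor\kappa|B|\rfloor$. By Eq. (6), the logarithms of the numerator and denominator in $Q$, divided by $\beta|B|$, tend to $P_\kappa(\mu'+h)$ and $P_\kappa(\mu')$. The convergence is uniform in $\kappa$, because these functions are monotone and their limits are continuous on $[0,\infty]$.

Furthermore, $P_\kappa(\mu'+h)+P(\mu')\le P(\mu'+h)+P_\kappa(\mu')$. To see this, take a trial density for each term on the left, and assign the larger chemical potential to the larger density. The sum does not decrease, and the smaller density is at most $\kappa$. We conclude that

$$\ln Q\le\beta|B|\,\big[P(\mu'+h)-P(\mu')+o(1)\big].$$

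For $s\ge d$, the ball $B^+$ is covered by $c_D$ translates of $B$, with $c_D$ depending only on $D$. If $c_Dw_0<h$, monotonicity, convexity and translation invariance give $G(w)\le(c_Dw_0/h)\,G(h\mathbf 1_B)$. Equation (18) then becomes

$$(1-c_Dw_0/h)\,G(h\mathbf 1_B)\le\ln Q .$$

Since $w_0$ can be made arbitrarily small, Eq. (17) follows.

*Bound on $p$.* We now show that $p\ge c$ for large $L$. Let $h=\mu'-\mu$. Since $\mu'$ exceeds the right derivative of $f$ at $n$, there is a $\kappa\in(n,n_{cp})$ with

$$\mu'\kappa-f(\kappa)>\mu'n-f(n)=P(\mu)+hn. \tag{19}$$

Put $K=\lfloor\kappa|B|\rfloor$ and $z_*=\min_{k\le K}z^k_{B^-}[0]$. By Eq. (6), $z_*>0$ for large $s$.

The ensemble defined by $\Xi^N[0]$ has a uniform density, which is at most $n$. Jensen's inequality and Eq. (15), with $u=-h\mathbf 1_{B^+}$, therefore give

$$e^{-\beta hn|B^+|}\,\Xi^N[0]\le\Xi^N[u]\le\Xi^\infty_{B^+}[w_0-h]\sum_{j\le N}z_O^j[w].$$

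By Eq. (16), the terms with $j\le N-K$ in the last sum add up to at most $\Xi^N[w]/z^K_{B^-}[0]$. The remaining terms add up to at most $z^N[w]/z_*$. Thus

$$1\le e^{\beta hn|B^+|}\,\Xi^\infty_{B^+}[w_0-h]\left(\frac{e^{G(w)}}{z^K_{B^-}[0]}+\frac{p\,e^{F(w)}}{z_*}\right). \tag{20}$$

Estimate $G(w)\le G(w_0\mathbf 1_{B^+})$ by Eq. (17). The logarithm of the first contribution to the right side, divided by $\beta|B|$, is then at most

$$hn+P(\mu+w_0)+P(\mu'+w_0)-P(\mu')-[\mu'\kappa-f(\kappa)]+o(1).$$

By Eq. (19), the limit of this expression is negative when $d$ is large. We fix such a $d$, and then an $s$ so large that this contribution is at most $1/2$ for all $L\ge4(s+d)$. Equation (20) now says that $p\,e^{F(w)}\ge c$.

On the other hand, convexity and Eq. (14) give

$$F(w)\le\tfrac12F(2w)\le\tfrac12G(2w_0\mathbf 1_{B^+})-\tfrac12\ln p .$$

If $s$ was chosen large enough, Eq. (17) bounds the first term uniformly in $L$. Hence $p^{1/2}$ is bounded below by a positive constant.

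Inserting this bound and Eq. (17), with $h=\epsilon$, into Eq. (14) proves Eq. (12).

We shall use Eq. (12) for superpositions of balls. Let $\sigma$ be a positive measure of total mass at most $\epsilon$ on balls with radii in $[R,L/4]$ and arbitrary centres. By convexity,

$$u\le\int\mathbf 1_B\,d\sigma(B)\quad\Longrightarrow\quad F(u)\le\beta\nu\int|B|\,d\sigma(B). \tag{21}$$

### D. Large distance behaviour of the 1BDM

Let $\theta$ be Lipschitz and constant on each of the balls $B_R(\vec0)$ and $B_R(\vec r)$. Put $S=\hat\theta(X)-\hat\theta(Y)$. Fix a Lipschitz function $\chi$ with $\mathbf 1_{B_{R/2}(\vec 0)}\le\chi\le\mathbf 1_{B_R(\vec 0)}$, and let $\chi_{\vec r}$ be its translate by $\vec r$.

Set $\vec y=\vec x+\vec r$ in Eq. (8) and integrate over $\vec x\in B_{R/2}(\vec0)$. Moving one particle from $\vec x$ to $\vec x+\vec r$ lowers $S$ by $\theta(\vec0)-\theta(\vec r)$. We may therefore multiply the first kernel by $e^{S}$ and the second by $e^{-S}$, at the price of a constant factor. The Cauchy–Schwarz inequality and the symmetry of $\Omega$ give

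$$|B_{R/2}|\,\rho(\vec r)\le e^{-\theta(\vec0)+\theta(\vec r)}\;\mathbb E\big[\hat\chi(X)e^{2S}\big]^{1/2}\;\mathbb E\big[\hat\chi_{\vec r}(X)e^{-2S}\big]^{1/2}.$$

For $b>0$ one has $\hat\chi\le e^{\beta b\hat\chi}/(\beta b)$. Apply Eq. (10) to the pairs $(\theta,b\chi)$ and $(-\theta,b\chi_{\vec r})$. In each pair the two gradients have disjoint supports. Given $\epsilon_0>0$, choose $b$ so small that $b+(\beta b/2)^2\|\nabla\chi\|_\infty^2\le\epsilon_0$. We obtain

$$\rho(\vec r)\le C\,e^{-\theta(\vec0)+\theta(\vec r)+F(u)},\qquad u=|\nabla\theta|^2+\epsilon_0\mathbf 1_{B_R(\vec0)\cup B_R(\vec r)}, \tag{22}$$

where $C$ depends only on $D$, $\beta$, $R$ and $\epsilon_0$.

### E. Excited natural orbitals

To compare $\lambda_{\vec k}$ with $\lambda_0$ we start from the commutator behind the $1/k^2$ theorem [2,18], in number-conserving form. Equation (10) will make the comparison effective even when $\lambda_0\ll N$.

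For $\vec k\ne0$ take $\theta=2\cos(\vec k\cdot\vec x)$, and again $S=\hat\theta(X)-\hat\theta(Y)$. Equation (10), applied to $t\theta/2$ with $\zeta=0$ and the constant $u=t^2k^2$, gives for all real $t$

$$\mathbb E\,e^{tS}\le e^{It^2/2},\qquad I=2\beta Nk^2=2\pi n\Lambda^2L^{D-2}|\vec l|^2. \tag{23}$$

Hence $\mathbb E\,S^2\le I$, and $|S|>M$ has probability at most $2e^{-M^2/2I}$. Integrating this tail gives $\mathbb E\,(|S|-M)_+^2\le4Ie^{-M^2/2I}$ for $M\ge0$.

Regard $\Omega$ as a unit vector, with the annihilation operators $a_{\vec k}$ acting on the variables $X$. Translation invariance gives $\langle\Omega,[a_0^\dagger a_{\vec k},S]\Omega\rangle=\lambda_0-\lambda_{\vec k}$. Since $a_0^\dagger$ and $a_{\vec k}$ commute,

$$\lambda_0-\lambda_{\vec k}=\langle a^\dagger_{\vec k}\Omega,a_0^\dagger S\Omega\rangle-\langle a_0S\Omega,a_{\vec k}\Omega\rangle\le2\sqrt{1+\lambda_{\vec k}}\;\|a_0^\dagger S\Omega\|. \tag{24}$$

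Both $\Omega$ and the kernel of $a_0$ are non-negative, so pointwise

$$|a_0S\Omega|\le M\,a_0\Omega+a_0(|S|-M)_+\Omega .$$

On $N$ particles the norm of $a_0$ is $\sqrt N$. With $\mathcal L=\ln(N/\lambda_0)$ and $M^2=2I\mathcal L$, we get $\|a_0S\Omega\|\le\sqrt{\lambda_0I}\,(\sqrt{2\mathcal L}+2)$. For $\lambda_0\ge1$ it follows that

$$\|a_0^\dagger S\Omega\|^2=\|a_0S\Omega\|^2+\mathbb E\,S^2\le\lambda_0I(9+4\mathcal L).$$

Put $y=(1+\lambda_{\vec k})/\lambda_0$. If $y<1$, then $\lambda_0>1$, and squaring Eq. (24) gives $1-2y\le4yI(9+4\mathcal L)$. If $y\ge1$, this inequality is trivial. In all cases,

$$1+\lambda_{\vec k}\ \ge\ \frac{\lambda_0}{2+4I\,[\,9+4\ln(N/\lambda_0)\,]}. \tag{25}$$

This holds at every finite $N$ and $L$, and none of its constants depends on the interaction.

## III. Three Dimensions

In $D=3$ one expects $\lambda_0\ge cN$ below the critical temperature. A recent preprint [15] proves this for sufficiently dilute hard spheres at a small positive temperature.

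Whenever $\lambda_0\ge cN$, the logarithm in Eq. (25) is bounded, while $I\propto L|\vec l|^2$. Therefore

$$1+\lambda_{\vec k}\ge\frac c{k^2},\qquad \mathcal C_{(\vec l)}\ge\frac23. \tag{26}$$

This recovers the $1/k^2$ theorem [2,18], here at fixed $N$ and without a symmetry-breaking field. It also shows that the limits at fixed $\vec l$ and at fixed $\vec k$ must be distinguished. The second is the one taken in Ref. [3], and it does not see the orbitals next to the condensate.

## IV. One Dimension

For the Lieb–Liniger gas, the thermal correlation lengths have been computed by Bethe ansatz [19], and Ref. [3] deduces $\mathcal C_0=0$ from that result. Equations (21) and (22) give this conclusion for every potential in our class, without integrability.

Fix $\epsilon>0$, $\nu>n_\epsilon$ and the corresponding $R$. For $4R<r\le L/2$ take

$$\theta(x)=g(|x|)-g(|x-r|),\qquad g(s)=a\,\big(r/4-\max\{s,R\}\big)_+,$$

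with $2a^2\le\epsilon$ and $\epsilon_0=a^2$. Then $u$ equals $a^2$ on two intervals of length $r/2$ and vanishes elsewhere. Equation (21) gives $F(u)\le\beta\nu a^2r$, and so

$$\rho(r)\le C\,e^{-(a/2-\beta\nu a^2)\,r}.$$

The rate is positive for small $a>0$. Integrating over the ring,

$$\lambda_k\le\lambda_0\le C,\qquad \mathcal C_{(l)}=0\quad\text{for all } l\text{ and all }T>0. \tag{27}$$

A better rate is obtained when $L\to\infty$ is taken first, because $\theta$ can then return slowly to zero. Take any $a>0$ and $M\ge1$. Put $\epsilon=a^2(1+M^{-2})$ and $\epsilon_0=a^2$, and choose $\nu>n_\epsilon$ with its $R$. For $r>2R$, let $\theta=a(r-2R)$ on $[-R,R]$. Let it fall linearly to zero at $r-R$ and at $-R-Mr$, and vanish elsewhere. Then

$$u\le a^2\,\mathbf 1_{[-R,\,r+R]}+(a/M)^2\,\mathbf 1_{[-R-Mr,\,-R]} .$$

For large $L$, Eqs. (21) and (22) give $\rho(r)\le C\exp\{-ar+\beta\nu a^2(1+1/M)r\}$.

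Define the correlation length by $1/\ell_c=\liminf_{r\to\infty}[-r^{-1}\ln\limsup_{L\to\infty}\rho(r)]$. Letting $\nu\downarrow n_\epsilon$ and $M\to\infty$, and restoring units, we find

$$\frac1{\ell_c}\ \ge\ \sup_{a>0}\Big\{a-\frac{P(\mu+\hbar^2a^2/2m)-P(\mu)}{k_BT}\Big\}. \tag{28}$$

Only the equation of state enters this bound. The choice $a=2\pi/(n\Lambda^2)$ gives

$$\frac1{\ell_c}\ge\frac{mk_BT}{2\hbar^2n}\Big(2-\frac{n_\epsilon}n\Big),\qquad\epsilon=\frac{m(k_BT)^2}{2\hbar^2n^2}. \tag{29}$$

If the compressibility stays bounded as $T\to0$, the bracket tends to $1$. The right side then becomes the Luttinger-liquid value $mk_BT/(2\hbar^2n)$ [20], which is the low-temperature result for the Lieb–Liniger gas at every coupling $\gamma>0$.

## V. Two Dimensions

For the XY model with coupling $J$, complex rotations show that correlations decay at least with the spin-wave exponent $k_BT/(2\pi J)$, up to an arbitrarily small loss [6]. We now obtain the corresponding statement for the quantum gas, with $\hbar^2n_+/m$ in place of $J$.

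### A. Anomalous dimension and largest eigenvalue

Let $\nu>n_+$ and $\alpha=1/(\nu\Lambda^2)$. Choose $\epsilon$ with $n_\epsilon<\nu$. Take $R$ as in Eq. (12), enlarged if necessary so that $2\alpha^2/R^2\le\epsilon$. For two points at torus distance $r>4R$, put

$$\theta(\vec x)=g(|\vec x|)-g(|\vec x-\vec r|),\qquad g(s)=\alpha\Big(\ln\frac r{4\max\{s,R\}}\Big)_+ . \tag{30}$$

Then $\theta(\vec0)-\theta(\vec r)=2\alpha\ln(r/4R)$.

With $\epsilon_0=\alpha^2/R^2$, the potential $u$ of Eq. (22) is the sum of two radial profiles. Each equals $\alpha^2/\max\{s,R\}^2$ for $s<r/4$ and vanishes beyond. A non-increasing profile is a superposition of indicator functions of discs, with total weight equal to its central value. Here the radii lie in $[R,r/4]\subset[R,L/4]$, and the two profiles together have weight $2\alpha^2/R^2\le\epsilon$. Equation (21) therefore applies:

$$F(u)\le\beta\nu\int u\,d\vec x=\nu\Lambda^2\alpha^2\Big(\frac12+\ln\frac r{4R}\Big). \tag{31}$$

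Since $2\alpha-\nu\Lambda^2\alpha^2=1/(\nu\Lambda^2)$, Eq. (22) gives

$$\rho(\vec r)\le C\,r^{-1/(\nu\Lambda^2)}\qquad\text{for every }\nu>n_+. \tag{32}$$

Distances $r\le4R$ are covered by $\rho\le n$.

Integrating over the torus gives $\lambda_0\le C(1+L^{2-\eta})$ for every $0<\eta<1/(n_+\Lambda^2)$ with $\eta\ne2$. As $L\propto\sqrt N$,

$$\mathcal C_0\le\max\Big\{0,\ 1-\frac{mk_BT}{4\pi\hbar^2n_+}\Big\}. \tag{33}$$

This proves Eq. (4). In particular, $\mathcal C_0<1$ at every $T>0$, and $\lambda_0$ is bounded when $n_+\Lambda^2<1/2$. For the universal value one finds

$$\mathcal C_0\ge\frac78\quad\Longrightarrow\quad n_+\Lambda^2\ge4,\quad\text{that is,}\quad k_BT\le\frac{\pi\hbar^2n_+}{2m}. \tag{34}$$

This temperature bound is usually derived from the Nelson–Kosterlitz relation [5] and $n_s\le n$. Here it follows from the Hamiltonian, for any state whose exponent lies in the BKT range.

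Equation (33) has the form of the prediction (3), with $n_+$ in place of $n_s$. In a fluid whose low-energy excitations are phonons, Landau's formula gives $n-n_s=O(T^3)$. If the prediction (3) is exact, our bound on $\mathcal C_0$ is therefore accurate up to $O(T^4)$, whatever the interaction strength, and its coefficient cannot be improved.

### B. Quasi-fragmentation

In $D=2$ the quantity $I$ of Eq. (23) does not grow with $L$ at fixed $\vec l$. Equation (25) gives

$$\frac{\lambda_0}{2+8\pi n\Lambda^2|\vec l|^2\,(9+4\ln N)}-1\ \le\ \lambda_{2\pi\vec l/L}\ \le\ \lambda_0, \tag{35}$$

the lower bound being trivial when $\lambda_0<1$. Consequently

$$\mathcal C_{(\vec l)}=\mathcal C_0\qquad\text{for every }\vec l\text{ and every }T>0. \tag{36}$$

So whenever $\mathcal C_0>0$, the $j$-th largest eigenvalue has exponent $\mathcal C_0$ for every fixed $j$. A thermal quasi-condensate in $2D$ is necessarily quasi-fragmented.

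This is consistent with the calculation of Ref. [3] at fixed $\vec k$, but it reverses the conclusion drawn there about the eigenvalues. For a pure power law, Eq. (36) can be read off the Fourier transform, and the same effect is known for the Tonks–Girardeau ground state [21]. Equation (35) needs no assumption on the form of $\rho$.

The total population of the low-lying orbitals is nevertheless small. For $k_0\ge1/L$, bound the indicator of $|\vec k|\le k_0$ by $e^{1-k^2/k_0^2}$. The sum $\sum_{\vec k}e^{-k^2/k_0^2}\lambda_{\vec k}$ equals $L^2$ times the average of $\rho$ against a heat kernel, which is a probability density bounded by $Ck_0^2$. Splitting that average at $r=1/k_0$ and using Eq. (32),

$$\frac1N\sum_{|\vec k|\le k_0}\lambda_{\vec k}\le C\,k_0^{\,\eta}\qquad\text{for }0<\eta<\min\Big\{2,\frac1{n_+\Lambda^2}\Big\}. \tag{37}$$

### C. Weakly interacting Bose gas

Equation (33) provides a test of the low-temperature expansion in Ref. [3], which rests on the classical-field equation of state of Prokof'ev and Svistunov [22]. Let $U$ be the interaction strength and $\tilde g=mU/\hbar^2$. In terms of their scaling variable $X$, scaling function $\vartheta(X)$ and constant $\xi_\mu$, the relations used at large $X$ are

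$$\frac1\eta=2\pi\vartheta-1,\qquad \pi\vartheta-\ln\vartheta=\pi X+\ln(2\xi_\mu),\qquad n\Lambda^2=\ln\frac{\xi_\mu}{\tilde g}+\pi(X+\vartheta).$$

Eliminating $X$ gives

$$\frac1\eta=n\Lambda^2+\ln(2\tilde g\vartheta)-1. \tag{38}$$

In the absence of phase coexistence, Eq. (32) requires $1/\eta\le n\Lambda^2$. Equation (38) satisfies this only for $2\tilde g\vartheta\le e$. At low temperature $\tilde g\vartheta\simeq nU/k_BT$.

The expansion of Ref. [3], iterated to all orders, thus exceeds the bound (33) for $k_BT\lesssim(2/e)\,nU$, and cannot be continued to $T=0$ at fixed coupling. The violation is in the subleading term, and it sets in where the classical-field description is expected to fail. Close to $T_{BKT}$ and at very weak coupling one has $n_s\ll n$. There our bound is far from the predicted value, and it does not test the double jump proposed in Ref. [3].

## VI. Conclusions

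We have bounded the eigenvalues of the 1BDM of a continuum Bose gas directly from its Hamiltonian. The results hold in the canonical ensemble, for finite-range repulsion of any strength and at any positive temperature.

In $2D$ the 1BDM decays at least algebraically, and $\mathcal C_0\le\max\{0,1-1/(2n_+\Lambda^2)\}$. This replaces the logarithmic decay given by the Bogoliubov inequality with a power law that has the predicted low-temperature exponent. All natural orbitals of fixed index share the exponent $\mathcal C_0$. In $1D$ all eigenvalues are bounded, and the correlation length obeys Eq. (28).

Two steps separate these results from a full proof of Eq. (3). The first is to replace $n_+$ by $n_s$ in the upper bound. The second is a matching lower bound on $\lambda_0$, which would establish the BKT phase of the continuum Bose gas. Both remain open.
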